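\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[The most symmetric hypersurfaces]{A Short Classification of the Most Symmetric Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esser--Li and Yang--Yu--Zhu determined the smooth complex hypersurfaces with the most automorphisms in each dimension and degree. We give a short proof of their theorem that needs no computer. The gradient of the equation defines a directed graph on the blocks of a system of imprimitivity, and this graph yields one inequality that replaces the case analysis of imprimitive groups.
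\end{abstract}

\maketitle

This note concerns the following problem.

\begin{question}
How many automorphisms can a smooth hypersurface of degree $d$ in $\PP^{n+1}_{\C}$ have?
\end{question}

The number is finite if $n\ge1$, $d\ge3$ and $(n,d)\ne(1,3),(2,4)$. In that range the question was answered independently by Esser and Li \cite{EL} and by Yang, Yu and Zhu \cite{YYZ}.

\begin{theorem}[\cite{EL,YYZ}]\label{thm:main}
Let $n\ge1$, $d\ge3$ and $(n,d)\ne(1,3),(2,4)$. The maximum of $|\Aut(X)|$ over smooth hypersurfaces $X\subset\PP^{n+1}_{\C}$ of degree $d$ is $(n+2)!\,d^{n+1}$, apart from the following values.
\[
\begin{array}{c|cccccc}
(n,d)&(1,4)&(1,6)&(2,6)&(2,12)&(4,6)&(4,12)\\ \hline
\text{maximum}&168&360&6912&86400&6531840&186624000
\end{array}
\]
For every $(n,d)$, exactly one isomorphism class of hypersurfaces attains the maximum.
\end{theorem}

We reprove this in its strongest form, Theorem \ref{thm:full}, which lists every smooth hypersurface with at least as many linear automorphisms as the Fermat hypersurface.

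Both earlier proofs split the underlying vector space into blocks with primitive stabilizers, and apply Collins' bound for primitive linear groups to each block. This leaves a long list of cases. In \cite{EL} it consists of $80$ partitions, found by computer and treated with the help of machine calculations of invariants. In \cite{YYZ} it is the range $n\le25$, $d\le17$, where primitive, imprimitive and reducible groups are studied in turn.

We start from the same blocks, but use smoothness before counting. The main step, Theorem \ref{thm:blocks}, says that a block on which the equation vanishes contributes less than a Fermat equation in the same number of variables would. Every other block carries an invariant of degree exactly $d$, and this makes its excess over the Fermat bound less than $5$. A comparison with binomial coefficients then leaves only monomial groups, primitive groups, and two or three blocks of dimension two.

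Like both earlier proofs, ours quotes Collins' bound, which depends on the classification of finite simple groups, and the lists of primitive groups of small degree. The invariant theory is read off from the Shephard--Todd table. No result of \cite{EL} or \cite{YYZ} is used.

\textit{Outline.} Section \ref{sec:prelim} states the group theory that we quote. Section \ref{sec:results} gives the precise theorem, the examples, and the sources of the ideas. Section \ref{sec:bound} proves the main inequality, and Section \ref{sec:finish} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over $\C$ and fix $d\ge3$. We write $\mu_d$ for the group of scalar matrices of order dividing $d$, and $\bar G$ for the image of $G\subset\GL_k$ in $\PGL_k$. For finite $G$, set
\[
\rho(G)=\frac{|G|}{k!\,d^k}.
\]
If $G$ contains $\mu_d$ and fixes a nonzero form of degree $d$, its scalar subgroup is exactly $\mu_d$. In that case $\rho(G)=|\bar G|/(k!\,d^{k-1})$.

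For a form $f$ of degree $d$ on $V$, let $\Lin(f)\subset\GL(V)$ be its stabilizer and let $\nabla f(v)\in V^*$ be its differential at $v$. Then
\begin{equation}\label{eq:grad}
\nabla f(\lambda v)=\lambda^{d-1}\nabla f(v),\qquad
\nabla f(gv)\circ g=\nabla f(v)\quad\text{for } g\in\Lin(f).
\end{equation}
We call $f$ \emph{smooth} if $\nabla f(v)\ne0$ for all $v\ne0$.

A finite group $G\subset\GL(V)$ is \emph{primitive} if it does not permute the summands of any decomposition of $V$ into two or more nonzero subspaces. In that case $V$ is isotypic for every normal subgroup of $G$, because $G$ permutes the isotypic components.

\subsection{Primitive Linear Groups}

Let $\Xi(k)$ be the maximum of $|\bar G|$ over finite primitive $G\subset\GL_k$.

\begin{theorem}[Collins {\cite[Theorem A]{Collinsprim}}]\label{thm:collins}
We have $\Xi(k)=(k+1)!$ for $k=10,11$ and $k\ge13$. The other values are $\Xi(1)=1$, $\Xi(9)=4199040$, $\Xi(12)=448345497600$, and
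\[
\begin{array}{c|ccccccc}
k&2&3&4&5&6&7&8\\ \hline
\Xi(k)&60&360&25920&25920&6531840&1451520&348364800
\end{array}
\]
\end{theorem}

For $k=2,\dots,8$, the number $k!\,3^{k-1}$ equals $6$, $54$, $648$, $9720$, $174960$, $3674160$, $88179840$. We use two consequences of the theorem:
\begin{align}
\Xi(k)&<k!\,3^{k-1}&&\text{if $k=7$ or $k\ge9$},\label{eq:xi1}\\
\Xi(k)&\le(k!\,d^{k-1})^2&&\text{unless $(k,d)=(2,3)$}.\label{eq:xi2}
\end{align}

Most large primitive groups come from complex reflection groups. Let $W_j\subset\GL_k$ be group number $j$ of Shephard and Todd. Table \ref{tab:refl} records the standard data for nine of these groups \cite{ST,LT}. Each of the nine is primitive, its invariants form a polynomial ring with generators of the listed degrees, and its mirrors (reflecting hyperplanes) form a single orbit. The last column is the largest integer $d$ with $k!\,d^{k-1}\le|\bar W|$.

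\begin{table}[ht]
\centering
\begin{tabular}{c|c|r|l|c|c}
$W$&$k$&$|\bar W|$&degrees&mirrors&$d_{\max}$\\ \hline
$W_{24}$&3&168&4, 6, 14&21&5\\
$W_{25}$&3&216&6, 9, 12&12&6\\
$W_{27}$&3&360&6, 12, 30&45&7\\
$W_{29}$&4&1920&4, 8, 12, 20&40&4\\
$W_{30}$&4&7200&2, 12, 20, 30&60&6\\
$W_{31}$&4&11520&8, 12, 20, 24&60&7\\
$W_{32}$&4&25920&12, 18, 24, 30&40&10\\
$W_{33}$&5&25920&4, 6, 10, 12, 18&45&3\\
$W_{34}$&6&6531840&6, 12, 18, 24, 30, 42&126&6
\end{tabular}
\medskip
\caption{Nine reflection groups.}\label{tab:refl}
\end{table}

Let $Q_8\subset\SL_2$ be the quaternion group and put $E=Q_8\otimes Q_8\subset\SL_4$. The normalizer of $\bar E\cong(\mathbb Z/2)^4$ in $\PGL_4$ is $\bar W_{31}$, and $\bar W_{31}/\bar E\cong S_6$. The next theorem is the part of the classification of primitive groups that we need. It omits $k=7$ and $k\ge9$ by \eqref{eq:xi1}.

\begin{theorem}\label{thm:lists}
Let $G\subset\GL_k$ be finite and primitive, with $k\ge3$ and $|\bar G|\ge k!\,3^{k-1}$. Up to conjugacy, one of the following holds.
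\begin{enumerate}
\item \textup{(Blichfeldt \cite[Chapter V]{Bl})} $k=3$, and $\bar G$ is $\bar W_{24}$, $\bar W_{25}$, $\bar W_{27}$, or has order $60$ or $72$.
\item \textup{(Blichfeldt \cite[Chapter VII]{Bl}; see also \cite[Appendix A]{CS})} $k=4$, and $\bar G$ is
\begin{itemize}
\item $\bar W_{30}$, $\bar W_{31}$, $\bar W_{32}$, or the perfect subgroup of index two in $\bar W_{30}$ or $\bar W_{31}$;
\item one of two groups of order $1920$, the preimages in $\bar W_{31}$ of the two classes of subgroups $S_5\subset S_6$, one of which is $\bar W_{29}$;
\item the image $A_7$ of the double cover $2.A_7$; or
\item a group of order at most $1440$.
\end{itemize}
In each case $\bar G$ contains the image of $E$ or of the double cover $2.A_6$.
\item \textup{(Brauer \cite{Br})} $k=5$ and $\bar G=\bar W_{33}$.
\item \textup{(Lindsey \cite{Li})} $k=6$, and $\bar G$ is $\bar W_{34}$, its simple subgroup of index two, or the image of the double cover $2.J_2$, with $|J_2|=604800$.
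\item \textup{(Feit \cite{Fe}, Huffman--Wales \cite{HW})} $k=8$, and $\bar G$ contains the image of the double cover $2.O_8^+(2)$ or of an extraspecial group of order $2^7$.
\end{enumerate}
\end{theorem}

The four double covers and the extraspecial groups named here, including $E$, all have $-I$ in their commutator subgroups. We also use that $2.A_7\subset\SL_4$ has an element of order three with trace $-2$, hence with no eigenvalue $1$ \cite{Atlas}.

The following is a standard argument for reflection groups.

\begin{lemma}\label{lem:mirror}
Let $W$ be a group in Table \ref{tab:refl}, and suppose that $\bar G$ is $\bar W$ or a perfect subgroup of index two in $\bar W$. If $G$ fixes a form $f$ of degree $d<12$, then $W$ fixes $f$.
\end{lemma}

\begin{proof}
If a semi-invariant of $W$ is not invariant, some reflection multiplies it by a scalar other than $1$. It then vanishes on one mirror, hence on all mirrors, so its degree is at least $12$. It therefore suffices to write $f$ as a sum of semi-invariants of $W$ of degree $d$.

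This is clear if $\bar G=\bar W$. Otherwise, let $W_0\subset W$ be the preimage of $\bar G$. Commutators ignore scalars, so $[W_0,W_0]=[G,G]$. The forms of degree $d$ fixed by this group make up a $W$-stable space $U$ containing $f$. Since $\bar G$ is perfect, $W_0$ acts on $U$ by scalars. As $[W:W_0]=2$, the image of $W$ in $\GL(U)$ is abelian, and $U$ is spanned by semi-invariants.
\end{proof}

\section{Background and the Precise Statement}\label{sec:results}

Let $X=\{f=0\}\subset\PP^{n+1}$ be smooth of degree $d\ge3$, with $n\ge1$, and put $N=n+2$. The group of projective transformations preserving $X$ is $\Lin(X)=\Lin(f)/\mu_d$. It is finite, and it equals $\Aut(X)$ unless $(n,d)=(1,3)$ or $(2,4)$ \cite{MM,Ch,OS}. So Theorem \ref{thm:main} follows from the next result.

\begin{theorem}[\cite{EL,YYZ}]\label{thm:full}
The inequality $|\Lin(X)|\ge(n+2)!\,d^{n+1}$ holds if and only if $X$ is projectively equivalent to the Fermat hypersurface or to one of the eight hypersurfaces in Table \ref{tab:examples}. No two of these are equivalent, and in each case $\Lin(f)$ is the group given in Examples \ref{ex:fermat}--\ref{ex:sums}.
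\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccccccc}
$f$&$F_{24}$&$F_{25}$&$F_{27}$&$F_{29}$&$F_{34}$&$\Phi_{6,2}$&$\Phi_{12,2}$&$\Phi_{12,3}$\\ \hline
$(n,d)$&$(1,4)$&$(1,6)$&$(1,6)$&$(2,4)$&$(4,6)$&$(2,6)$&$(2,12)$&$(4,12)$\\
$|\Lin(X)|$&168&216&360&1920&6531840&6912&86400&186624000\\
$\rho(\Lin(f))$&$7/4$&$1$&$5/3$&$5/4$&$7/6$&$4/3$&$25/12$&$25/24$
\end{tabular}
\medskip
\caption{The exceptional hypersurfaces.}\label{tab:examples}
\end{table}

\begin{remark}
Several ingredients below have earlier sources.
\begin{enumerate}
\item The decomposition into blocks is \cite[Lemma 1]{Collins}, and it underlies both \cite{EL} and \cite{YYZ}. Both papers also measure their bounds by the ratio to the Fermat order, as $\rho$ does.
\item For blocks of dimension one, Lemma \ref{lem:arrow} is the familiar constraint that monomials $x_i^{d-1}x_j$ impose on diagonal automorphisms; see \cite{GL,Zh}.
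\item B\'ezout's theorem is used to bound abelian subgroups in \cite{Sz} and \cite{YYZ}. The latter paper also shows that monomials involving several blocks lower the order of the group, which is the closest precedent for Theorem \ref{thm:blocks}.
\item Subgroups acting on a single block are used throughout \cite{EL} to constrain $f$. We borrow this device in the last case of the proof.
\end{enumerate}
\end{remark}

For now we check only that the examples are smooth and are fixed by the stated groups. That these are the full stabilizers is shown at the end of the paper.

\begin{example}\label{ex:fermat}
The Fermat form $x_0^d+\dots+x_{n+1}^d$ is smooth. It is fixed by the monomial group $\mu_d\wr S_N$, for which $\rho=1$.
\end{example}

\begin{example}\label{ex:refl}
For $j=24,25,27,29,34$, the group $W_j$ has a unique invariant $F_j$ of lowest degree, up to scale. It is fixed by $\mu_dW_j$. In suitable coordinates these classical forms are as follows (see \cite{Kl,AD,Wi,BS,To}, respectively):
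\begin{align*}
F_{24}&=x_0^3x_1+x_1^3x_2+x_2^3x_0,\\
F_{25}&=\textstyle\sum_{i=0}^2x_i^6-10\sum_{i<j}x_i^3x_j^3,\\
F_{27}&=10x_0^3x_1^3+9(x_0^5+x_1^5)x_2-45x_0^2x_1^2x_2^2-135x_0x_1x_2^4+27x_2^6,\\
F_{29}&=\textstyle\sum_{i=0}^3x_i^4-6\sum_{i<j}x_i^2x_j^2,\\
F_{34}&=\textstyle\sum_{i=0}^5x_i^6-10\sum_{i<j}x_i^3x_j^3-180\,x_0x_1\cdots x_5.
\end{align*}
The Klein quartic $F_{24}$ and the Wiman sextic $F_{27}$ are well known to be smooth. For the others, put $u_i=x_i^{d/2}$ and $s=\sum u_i$.

Both $F_{25}$ and $F_{29}$ equal $d\sum u_i^2-(d-1)s^2$. At a singular point, each nonzero $u_i$ equals $(d-1)s/d$. If there are $m$ of them, summing gives $m(d-1)=d$, which is impossible.

Next, $F_{34}=6\sum u_i^2-5s^2-180p$ with $p=x_0\cdots x_5$. At a singular point, every $u_i$ is a root of $6u^2-5su-30p$. The previous argument excludes $p=0$. So the roots $a,b$ are nonzero, with $6(a+b)=5s$ and $ab=-5p$. Say $m\ge3$ of the $u_i$ equal $a$ and the rest equal $b$. From $s=ma+(6-m)b$ and $p^3=a^mb^{6-m}$ we obtain
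\[
\frac ab=\frac{5m-24}{5m-6},\qquad \Big(\frac ab\Big)^{m-3}=-\frac1{125}.
\]
These are incompatible, since $5m-24$ and $5m-6$ are prime to $5$.
\end{example}

\begin{example}\label{ex:sums}
The forms $\phi_6=xy(x^4-y^4)$ and $\phi_{12}=xy(x^{10}+11x^5y^5-y^{10})$ have simple zeros at the vertices of the octahedron and of the icosahedron. The group $\Lin(\phi_d)$ is a central extension by $\mu_d$ of $S_4$ or $A_5$, respectively, of order $144$ or $720$. The sum
\[
\Phi_{d,r}=\phi_d(x_0,x_1)+\dots+\phi_d(x_{2r-2},x_{2r-1})
\]
is smooth and is fixed by $\Lin(\phi_d)\wr S_r$.
\end{example}

\section{Bounding the Automorphism Group}\label{sec:bound}

\subsection{A Bound in Terms of Blocks}\label{subsec:blocks}

Let $f$ be a smooth form of degree $d$ on $V=\C^N$, and let $G=\Lin(f)$. Among the decompositions $V=V_1\oplus\dots\oplus V_r$ into nonzero \emph{blocks} permuted by $G$, choose one with $r$ maximal. Put $k_i=\dim V_i$ and $f_i=f|_{V_i}$.

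Let $G_i\subset\GL(V_i)$ be the image of the stabilizer of $V_i$. It contains $\mu_d$ and fixes $f_i$. It is primitive, since a decomposition of $V_i$ permuted by $G_i$ could be carried to every block in the orbit of $V_i$, increasing $r$. Let $H\subset G_1\times\dots\times G_r$ be the normal subgroup of $G$ that preserves every block.

Define a directed graph on $\{1,\dots,r\}$ by
\[
i\to j\quad\Longleftrightarrow\quad \nabla f(v)|_{V_j}\ne0\ \text{ for some } v\in V_i.
\]
There is a loop at $i$ exactly when $f_i\ne0$.

\begin{lemma}\label{lem:arrow}
If $i\to j$ and $h\in H$ acts on $V_i$ as a scalar $\lambda$, then $h$ acts on $V_j$ as the scalar $\lambda^{1-d}$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, the functionals $\nabla f(v)|_{V_j}$ with $v\in V_i$ span a nonzero $H$-submodule $U\subset V_j^*$, and $u\circ h=\lambda^{1-d}u$ for all $u\in U$. The image of $H$ is normal in the primitive group $G_j$, so the $H$-module $V_j^*$ is isotypic. An element that is scalar on a nonzero submodule of an isotypic module is that scalar on the whole module.
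\end{proof}

\begin{theorem}\label{thm:blocks}
Put $b_i=|G_i|$ if $f_i\ne0$, and $b_i=k_i!\,d^{k_i}$ if $f_i=0$. Then
\[
|H|\le b_1\cdots b_r,
\]
and the inequality is strict if some $f_i$ is zero.
\end{theorem}

\begin{proof}
For $S\subset\{1,\dots,r\}$, put $V_S=\bigoplus_{i\in S}V_i$, and let $H_S\subset H$ be the subgroup acting trivially on all blocks outside $S$. For $C\subset S$, the kernel of $H_S\to\GL(V_C)$ is $H_{S\setminus C}$. By induction, it suffices to find in each nonempty $S$ a nonempty subset $C$ such that the image $L$ of this map satisfies $|L|\le\prod_{i\in C}b_i$, strictly if some $f_i$ with $i\in C$ is zero.

\smallskip
\noindent\textbf{Case 1: some $i\in S$ has a loop.} Take $C=\{i\}$. Then $L\subset G_i$.

\smallskip
\noindent\textbf{Case 2: some $i\in S$ has no arrow into $S$.} Take $C=\{i\}$ and put $k=k_i$. For $v\in V_i$, the functional $\nabla f(v)$ vanishes on $V_S$, so it is fixed by $H_S$. By \eqref{eq:grad}, the map $\nabla f|_{V_i}$ is constant on the orbits of $L$.

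The components of this map are forms of degree $d-1$ on $V_i$. Since $f$ is smooth, they have no common zero except the origin. The same then holds for $k$ general linear combinations $p_1,\dots,p_k$ of them. A system $p_1=a_1,\dots,p_k=a_k$ thus has no solutions at infinity, and by B\'ezout's theorem it has at most $(d-1)^k$ solutions. A general orbit of $L$ has $|L|$ points, so $|L|\le(d-1)^k<b_i$.

\smallskip
\noindent\textbf{Case 3: neither of the above.} Following arrows inside $S$, we find a cycle $C$ of $\ell\ge2$ distinct vertices, none of which has a loop. Let $i\in C$ have the smallest dimension, say $k$.

Suppose that an element of $L$ acts on $V_i$ as a scalar $\lambda$. Applying Lemma \ref{lem:arrow} around the cycle shows that $\lambda$ determines the element, and that $\lambda^{(1-d)^\ell}=\lambda$. So the kernel of $L\to\bar G_i$ has order at most $(d-1)^\ell+1$. Hence
\[
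|L|\le\Xi(k)\big((d-1)^\ell+1\big)<(k!\,d^k)^\ell\le\prod_{j\in C}b_j.
\]
It remains to justify the middle inequality. For $\ell=2$ it follows from \eqref{eq:xi2}, except when $(k,d)=(2,3)$, where it reads $300<324$. Increasing $\ell$ by one multiplies its left side by less than $d$ and its right side by at least $d$.
\end{proof}

Let $\pi=(k_1,\dots,k_r)$, regarded as a partition of $N$, and let $m_k$ be the number of its parts equal to $k$. Put
\[
P(\pi)=\frac{N!}{\prod_i k_i!\,\prod_k m_k!}.
\]
This is the number of ways to divide a set of $N$ elements into subsets of sizes $k_1,\dots,k_r$.

\begin{corollary}\label{cor:ineq}
We have
\[
\rho(G)\le\frac1{P(\pi)}\prod_{i\,:\,f_i\ne0}\rho(G_i),
\]
and the inequality is strict if some $f_i$ is zero.
\end{corollary}

\begin{proof}
The group $G$ can only permute blocks of equal dimension, so $|G|\le|H|\prod_k m_k!$. Apply Theorem \ref{thm:blocks} and divide by $N!\,d^N$.
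\end{proof}

\subsection{The Surviving Partitions}

Put
\[
c_1=1,\qquad c_2=c_3=\tfrac52,\qquad c_k=\tfrac{75}{16}\quad(k\ge4),
\]
so that $1\le c_k<k+1$ and $c_k<5$ for all $k$. Proposition \ref{prop:prim} will bound each factor $\rho(G_i)$ above by $c_{k_i}$. This motivates the definition $R(\pi)=c_{k_1}\cdots c_{k_r}/P(\pi)$.

\begin{lemma}\label{lem:part}
If $r\ge2$ and $R(\pi)\ge1$, then $\pi$ is $(1,\dots,1)$, $(2,2)$ or $(2,2,2)$.
\end{lemma}

\begin{proof}
First we show that adding a part $k$ to a partition of $M\ge1$ never increases $R$. Doing so multiplies $P$ by $\frac1m\binom{M+k}{k}$, where $m$ is the new multiplicity of $k$, so that $M+k\ge mk$. If $k=1$, this factor is at least $1=c_1$. If $m=1$, it is at least $k+1>c_k$. If $k,m\ge2$, it is at least
\[
\frac1m\binom{mk}{k}=\binom{mk-1}{k-1}\ge mk-1\ge k+1>c_k.
\]

Hence any two parts $k\ge l$ of $\pi$ satisfy $R(k,l)\ge1$. However,
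\begin{align*}
P(k,1)&=k+1>c_kc_1&&\text{for }k\ge2,\\
P(k,2)&=\tfrac12(k+1)(k+2)\ge\tfrac52(k+1)>c_kc_2&&\text{for }k\ge3,\\
P(3,3)&=10>c_3^2,\\
P(k,l)&\ge35>c_kc_l&&\text{for }k\ge4,\ l\ge3.
\end{align*}
So all parts equal $1$, or all parts equal $2$. In the second case $r\le3$, because $P(2,2,2,2)=105>(5/2)^4$.
\end{proof}

\section{Completing the Proof}\label{sec:finish}

\subsection{Primitive Groups That Fix a Form}

The restrictions $f_i$ may be singular, so smoothness is assumed only in the last part of the next statement.

\begin{proposition}\label{prop:prim}
Let $G\subset\GL_k$ be a finite primitive group that contains $\mu_d$ and fixes a nonzero form $f$ of degree $d\ge3$.
\begin{enumerate}
\item We have $\rho(G)\le c_k$.
\item If $k=2$ and $\rho(G)>1$, then $d$, $\bar G$ and $\rho(G)$ form a column of the following table.
\[
\begin{array}{c|cccccc}
d&4&6&8&12&20&24\\ \hline
\bar G&A_4&S_4&S_4&A_5&A_5&A_5\\
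\rho(G)&3/2&2&3/2&5/2&3/2&5/4
\end{array}
\]
\item If $k\ge3$, $\rho(G)\ge1$ and $f$ is smooth, then in suitable coordinates $\bar G=\bar W_j$ and $f=F_j$ for some $j\in\{24,25,27,29,34\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $k=1$, then $G=\mu_d$. If $k=2$, then $\bar G$ is the tetrahedral, octahedral or icosahedral group. Its orbits on $\PP^1$ have sizes in $\{4,6,12\}$, $\{6,8,12,24\}$ or $\{12,20,30,60\}$, respectively. The zero divisor of $f$ is a sum of orbits, and $\rho(G)=|\bar G|/2d$. This gives (2), and (1) for $k=2$.

Now let $k\ge3$. We may assume $\rho(G)\ge1$, that is, $|\bar G|\ge k!\,d^{k-1}$. Then Theorem \ref{thm:lists} applies, and we sort its groups into three kinds.

\smallskip
\noindent\textbf{Reflection groups.} Suppose that $\bar G$ is $\bar W$, or a perfect subgroup of index two in $\bar W$, for some $W$ in Table \ref{tab:refl}. Then $d\le d_{\max}\le10$, so $W$ fixes $f$ by Lemma \ref{lem:mirror}. For $W_{31}$, $W_{32}$ and $W_{33}$ this is impossible, since $d_{\max}$ is below the first degree. In the other rows $d_{\max}$ is below the second degree, so $f$ is a power of the lowest invariant, up to scale.

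For $W_{30}$, this makes $f$ the square or cube of a quadric. So $f$ is singular, and $\rho(G)\le7200/(24\cdot4^3)=75/16$. For the five remaining groups $W_j$, the bound on $d$ forces $f=F_j$ up to scale. Then $|\bar W_j|/(k!\,d^{k-1})$ is the ratio shown in Table \ref{tab:examples}. It is less than $2$, so $\bar G=\bar W_j$ and $\rho(G)<2$.

\smallskip
\noindent\textbf{Other groups with $k=3$.} Here $|\bar G|$ is $60$ or $72$, so $d=3$ and $\rho(G)\le4/3$. The form $f$ is singular. Indeed, a smooth plane cubic has at most $9\cdot6=54$ linear automorphisms, since they permute the nine flexes with stabilizers of order at most $6$.

\smallskip
\noindent\textbf{Other groups with $k=4,6,8$.} In each of these cases $\bar G$ contains the image of a linear group with $-I$ in its commutator subgroup. So $-I\in G$, and $d$ is even. Therefore $|\bar G|\ge k!\,4^{k-1}$, which equals $1536$, $737280$ or $660602880$. This excludes the groups of order at most $1440$, the group $J_2$, and, by Theorem \ref{thm:collins}, every group with $k=8$.

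What is left is $k=4$, with $\bar G$ equal to $A_7$ or to the group of order $1920$ other than $\bar W_{29}$. In both cases $d=4$ and $\rho(G)<2$. We show that $f$ is singular, using the following observation.
\begin{quote}
$(*)$ A matrix $g$ of order three that fixes a smooth quartic $f$ has eigenvalue $1$.
\end{quote}
To see this, take an eigenvector $v$ of $g$. By \eqref{eq:grad}, the nonzero functional $\nabla f(v)$ is fixed by $g$.

If $\bar G=A_7$, then $[G,G]=2.A_7$ contains an element of order three with no eigenvalue $1$, so $f$ is singular.

For order $1920$, choose $t\in\SL_2$ of order three normalizing $Q_8$. The matrix $g=t\otimes I$ normalizes $E$ and has no eigenvalue $1$. Every element of order three in $S_6$ lies in a subgroup $S_5$. So one of the two groups of order $1920$, say $\Gamma$, contains the image of $g$ after conjugation. This image lies in $[\Gamma,\Gamma]$, because the abelianization of $\Gamma$ is a $2$-group.

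Any linear group with image $\Gamma$ therefore contains a multiple $\zeta g$ of determinant one. Then $\zeta^4=1$, so the group contains $(\zeta g)^4=g$. By $(*)$, it fixes no smooth quartic. Since $W_{29}$ fixes the smooth quartic $F_{29}$, the group $\Gamma$ is not $\bar W_{29}$. Thus $\Gamma$ is the group we had to exclude.
\end{proof}

\subsection{The Extremal Hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $G=\Lin(f)$, and keep the notation of Section \ref{subsec:blocks}. The inequality in the theorem says that $\rho(G)\ge1$; assume that it holds. Corollary \ref{cor:ineq} and Proposition \ref{prop:prim}(1) give $R(\pi)\ge\rho(G)\ge1$. By Lemma \ref{lem:part}, there are three cases.

\smallskip
\noindent\textbf{One block.} Then $G$ is primitive. By Proposition \ref{prop:prim}(3), $f$ is one of the five forms $F_j$, and $\Lin(X)=\bar W_j$.

\smallskip
\noindent\textbf{Blocks of dimension one.} Here $R(\pi)=1$, so $\rho(G)=1$ and all the inequalities used are equalities. Thus every $f_i$ is nonzero, and $H=G_1\times\dots\times G_N=\mu_d^N$. The only monomials of degree $d$ fixed by this group are the $x_i^d$. So $f$ is the Fermat form after rescaling the coordinates.

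\smallskip
\noindent\textbf{Two or three blocks of dimension two.} Here $P=P(\pi)$ is $3$ or $15$, and $\prod_{f_i\ne0}\rho(G_i)\ge P$. Each factor is at most $5/2$, and $(5/2)^{r-1}<P$. So all $r$ factors are present and exceed $1$.

By Proposition \ref{prop:prim}(2), these factors have a common value $\rho_0$ determined by $d$. The condition $\rho_0^r\ge P$ leaves
\[
(d,r)=(6,2),\ (12,2),\ (12,3),\qquad\text{with}\quad \rho_0^r/P=4/3,\ 25/12,\ 25/24.
\]
Moreover $\bar G_i=S_4$ if $d=6$, and $\bar G_i=A_5$ if $d=12$. Since $|G|\le r!\,|H|$, we have
\begin{equation}\label{eq:index}
[G_1\times\dots\times G_r:H]\cdot\rho(G)\le\rho_0^r/P.
\end{equation}
So this index is $1$ if $d=6$, and at most $2$ if $d=12$. The subgroup $H\cap G_i$, which acts on $V_i$ alone, therefore maps onto $\bar G_i$; here we use that $A_5$ has no subgroup of index two.

Every orbit of $\bar G_i$ on $\PP(V_i)$ has at least $d$ points. So $H\cap G_i$ fixes no nonzero form on $V_i$ of degree strictly between $0$ and $d$. Expanding $f$ in the variables of the other blocks, we see that each monomial of $f$ has degree $0$ or $d$ in the variables of $V_i$. Hence $f=f_1+\dots+f_r$.

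Each $f_i$ vanishes on the unique orbit of size $d$, so it equals $\phi_d$ in suitable coordinates. Thus $f=\Phi_{d,r}$. By \eqref{eq:index} and Example \ref{ex:sums}, $\rho(G)=\rho_0^r/P$.

\smallskip
\noindent\textbf{The converse, and the full groups.} Each form in Examples \ref{ex:fermat}--\ref{ex:sums} is smooth and is fixed by the group stated there, which has $\rho\ge1$. So its full stabilizer falls under one of the three cases above. The value of $\rho$ for that stabilizer is then $1$ or a value in Table \ref{tab:examples} for the same $(n,d)$.

For fixed $(n,d)$ there is at most one such value other than $1$, and it is not an integer. By Lagrange's theorem, the stated group is the full stabilizer.

Finally, the orders of these groups distinguish all the hypersurfaces with given $(n,d)$, except for $F_{25}$ and the Fermat sextic curve. These two are inequivalent because one group is primitive and the other is monomial.
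\end{proof}

\end{document}
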